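\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbf{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\| #1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Om}{\tilde{\Omega}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Global Existence without Weights and the Sharp Viscosity Threshold for Three-Dimensional Incompressible Isotropic Viscoelastic Materials}

\vspace{.2in}

{\bf Abstract}

\begin{quote}
The equations of an arbitrary incompressible isotropic viscoelastic material with viscosity $\nu\geq0$ are shown to have global solutions with bounded highest energy. The initial data must be small in an unweighted Sobolev space and must change by at most $\eps\theta^a$ in $L^2$, for some $a>1/2$, under rotations through angles $\theta\geq\nu^{1/3}$. The constant $\eps$ is independent of $\nu$. In particular, data of size $\nu^{1/6+}$ need no angular regularity at all. For generic materials these exponents are optimal. The proof uses energy flux through light cones, local energy decay, and multilinear estimates for null forms.
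\end{quote}
\end{center}

\section{Introduction}

The subject of this article is the motion near equilibrium of an incompressible isotropic elastic material which fills $\R^3$ and has a Newtonian viscosity $\nu$. Kessenich \cite{Ke} proved global existence under a smallness condition that does not involve $\nu$. His data carry seventeen vector fields, including up to fourteen copies of the scaling operator, and his highest energy is allowed to grow like a power of $t$. The purpose here is to find out how much of this structure is needed.

The first theorem dispenses with the scaling operator and with all radial weights. Smallness in $H^N$, together with slightly more than half of one angular derivative in $L^2$, gives a global solution for every $\nu\geq0$, and the $H^N$ norm never grows by more than a factor $1+O(\eps)$. Nine derivatives and a single rotation are enough. Moreover, angular regularity is needed only at scales above $\nu^{1/3}$. Hence data with $s\leq1/2$ angular derivatives are allowed when their size is $\nu^{(1-2s)/6+}$. The second theorem shows that this power of $\nu$ is optimal for every $0\leq s<1/2$, unless one third order elastic constant takes its Hookean value.

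Small elastic waves can develop singularities, as John showed \cite{Jo}. Global existence rests on a null condition of the type found for wave equations by Christodoulou \cite{Ch} and Klainerman \cite{Kl}, see Sideris \cite{Si}. Shear waves in isotropic materials always satisfy it, and Sideris and Thomases \cite{ST} used this to treat the incompressible problem with $\nu=0$. Lei and Wang \cite{LW} then bounded the highest energy. Estimates uniform in $\nu$ are due to Kessenich \cite{Ke}, to Jonov, Kessenich and Sideris \cite{JKS}, who treat Hookean materials with eleven vector fields, and in two dimensions to Cai, Lei, Lin and Masmoudi \cite{CLLM}. These works on incompressible materials all use the scaling operator. The parabolic theory of Lin, Liu and Zhang \cite{LLZ1}, Lei, Liu and Zhou \cite{LLZ2}, and Chen and Zhang \cite{CZ} needs no weights, but there the data are small relative to $\nu$.

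Two recent inviscid results of Zhang and Zhou are also close to the present one. In \cite{ZZ1} they solve the Hookean problem in a critical Besov space, using a wave map structure special to that material. In \cite{ZZ2} they prove global existence for scalar quasilinear wave equations with the null condition, assuming slightly more than two angular derivatives and using no decay in time. The plan of pairing a bilinear $L^2$ estimate with local energy decay is common to \cite{ZZ2} and this paper.

Several other known ideas enter the proof. These are Alinhac's ghost weight \cite{Al}, the Morawetz multiplier \cite{Mo}, and the compensating functional of Shizuta and Kawashima \cite{SK}. Deducing bilinear estimates from energy flux goes back to Tataru \cite{Ta} and to Klainerman, Rodnianski and Tao \cite{KRT}, and the gain from angular regularity was studied by Sterbenz \cite{St}. The modulation analysis follows Klainerman and Machedon \cite{KM} and Klainerman and Tataru \cite{KT}, with atoms as in Koch and Tataru \cite{KoT}. The counterexample is a Gaussian beam \cite{Ra} riding on a wave of Bateman--Hillion type \cite{Hi}.

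The equations and notation are set up first, and the theorems are stated in section 4. After the null condition is described, low angular frequencies are estimated by writing them as superpositions of spherical waves, and high angular frequencies by playing oscillation in time against viscous damping. A bootstrapping argument turns these bounds into a single trilinear estimate, which closes the energy estimates in section 9. The last section constructs the solutions that show optimality.

\section{The Equations of Motion}

As in \cite{Ke}, let $X(t,x)$ be the material point located at $x$, let $v$ be the velocity, and put $H=\nabla X=I+G$ and $F=H^{-1}$. The strain energy $W(F)$ is smooth near $I$ on $SL(3)$, objective and isotropic. The density and the shear modulus are positive and normalized to one, and $W(I)=0$.

The function $W$ is a conjugation invariant function of the traceless matrix $\mathsf L=\frac12\log H^TH$. Thus $W=\tr\mathsf L^2+c\tr\mathsf L^3+O(|\mathsf L|^4)$. The same expansion holds for $\frac12(|H|^2-3)$, with $c=2/3$. It follows that $W=\tr G+\Psi(G)$ on $SL(3)$, where
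\begin{equation}
\Psi(G)=\tfrac12|G|^2+\tfrac\beta3\tr\mathsf E^3+O(|G|^4),\qquad \mathsf E=\tfrac12(G+G^T).
\end{equation}
We extend the quartic remainder off $SL(3)$ so that it is homogeneous of degree zero in $H$. Then $\Psi$ is invariant under conjugation by rotations. We set
$$\gamma=1+\beta/4 .$$
The Mooney--Rivlin energy $\frac{1-\gamma}2(|F|^2-3)+\frac\gamma2(|H|^2-3)$ has this value of $\gamma$. In particular $\gamma=0$ for the Hookean (Oldroyd B) model.

The elastic Cauchy stress is $-H^T(I+\Psi'(G))$. Absorbing gradients into the pressure and writing $D_t=\partial_t+v\cdot\nabla$, we obtain
\begin{equation}\label{pde}
D_tG+H\nabla v=0,\qquad D_tv+H^T\,\nabla\cdot\Psi'(G)+\nabla p=\nu\Delta v,
\end{equation}
with the constraints
\begin{equation}\label{con}
\nabla\cdot v=0,\qquad\partial_jG^i_k=\partial_kG^i_j,\qquad\det H=1 .
\end{equation}
The last of these reads $\tr G=\frac12(\tr G^2-(\tr G)^2)-\det G$, so $\tr G$ is quadratic.

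Let $U=(G,v)$, $AU=(\nabla v,\nabla\cdot G)$ and $L=\partial_t+A$. We use two forms of \eqref{pde}. The quasilinear form is
\begin{equation}\label{ql}
LU+B^l(U)\partial_lU=(0,\nu\Delta v-\nabla p),\qquad B^l(0)=0 .
\end{equation}
We write $B_1^l$ for the linear part of $B^l$, and $Q(U,\nabla V)=B_1^l(U)\partial_lV$. The conservative form is
\begin{equation}\label{cons}
LU=(\nabla n_0,\ \nu\Delta v+\nabla\cdot n_1),\qquad n_0=-Gv,\quad n_1=-\Sigma-pI,
\end{equation}
where
$$\Sigma=v\otimes v+H^T\Psi'(G)-\Psi(G)I-G,\qquad p=-\tr G-\Delta^{-1}\partial_i\partial_j\Sigma^{ij}.$$
Thus $n_0$, $n_1$ and $p$ are multipliers of order zero applied to smooth functions of $U$ that vanish to second order.

The system \eqref{ql} is symmetrized by $\operatorname{diag}(\Psi''(G),I)$, and we take its standard local theory for granted (see \cite{Ma} for the method). Small data in $H^N$, $N\geq3$, which satisfy \eqref{con} have a unique solution in $C_tH^N$. It satisfies \eqref{con} and persists as long as $U$ is small in $W^{1,\infty}$. On a time interval of length one, the $H^N$ norm of a small solution and the $L^2$ distance between two such solutions grow at most by a constant factor, uniformly in $\nu$.

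\section{Notation and Preliminaries}

We write $\norm\cdot$ for the norm of $L^2(\R^3)$ and $\norm\cdot_2$ for the space-time $L^2$ norm, and $\jb x=(1+|x|^2)^{1/2}$. Functions on $[0,T]$ are extended by zero, except that $\norm{LZ}_2$ always refers to $0<t<T$. Implied constants never depend on $\nu$ or $T$. The inhomogeneous Littlewood--Paley projections are $P_\lambda$, $\lambda=1,2,4,\dots$, with $U_\lambda=P_\lambda U$. The homogeneous ones are $\dot P_\kappa$, $\kappa\in2^{\mathbf Z}$.

A rotation $R$ through the angle $\theta(R)$ acts by
$$U^R(x)=(RG(R^Tx)R^T,\ Rv(R^Tx)),$$
and it takes solutions to solutions. The generators of this action are the vector fields $\Om$. The eigenvalues of $-\sum\Om_i^2$ are $l(l+1)$, $l=0,1,\dots$, and $\jb\Om$ acts on the $l$th eigenspace as $1+l$. For dyadic $j\geq2$ let $\Gamma_j$ project onto $j/2<l\leq j$, and let $\Gamma_1$ project onto $l\leq1$. The components of $\Gamma_jU$ are sums of spherical harmonics of degree at most $j+2$.

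The average of all rotations through $\theta\in(0,1]$ acts on the $l$th eigenspace as $(2l+1)^{-1}\sum_{|m|\leq l}\cos m\theta$. This is at most $1-c$ when $l\theta\geq1/2$. Therefore, if $U'$ is the part of $U$ with $l\theta\geq1/2$,
\begin{equation}\label{ang}
\norm{U'}_*\lesssim\sup_{\theta(R)=\theta}\norm{U-U^R}_*
\end{equation}
for every rotation invariant Hilbert seminorm $\norm\cdot_*$.

A \emph{field} is a pair $V=(K,w)$ with $\partial_jK^i_k=\partial_kK^i_j$ and $\nabla\cdot w=0$. For $\omega\in S^2$, the shear waves moving in the direction $\omega$ take values in
$$\Sh_\omega=\{(\zeta\otimes\omega,\zeta):\zeta\cdot\omega=0\},$$
which is complexified when necessary. Let $\pi_\omega$ be the orthogonal projection onto $\Sh_\omega$, and let $V^\omega=(1-\pi_\omega)V$. Then
\begin{equation}\label{good}
|V^\omega|\sim|K-w\otimes\omega|+|\tr K| .
\end{equation}
Let $\Pi_\pm$ be the multipliers with symbols $\pi_{\pm\xi/|\xi|}$, and let $\Pi=\Pi_++\Pi_-$. Then $e^{-tA}\Pi_\pm=e^{\mp it|D|}\Pi_\pm$, and for a field
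\begin{equation}\label{nonshear}
(1-\Pi)V=(\nabla^2\Delta^{-1}\tr K,\,0).
\end{equation}
A \emph{free wave} is a function $Z=e^{-tA}\Pi Z(0)$. An \emph{atom} is a sum $\sum_J1_J(t)Z_J$ of free waves over disjoint intervals $J$. Its \emph{mass} is $(\sum\norm{Z_J(0)}^2)^{1/2}$.

We need four standard facts. Let $1/2<\sigma<1$. First, $\Pi$, $P_\lambda$ and $\dot P_\kappa$ are uniformly bounded on $L^2(\jb x^{\pm2\sigma}dx)$. Second, free waves satisfy the local energy estimate
\begin{equation}\label{freele}
\norm{\jb x^{-\sigma}Z}_2\lesssim\norm{Z(0)}.
\end{equation}
Third, if $\hat f$ is supported in a subset of $\{|\xi|\lesssim\lambda\}$ of diameter $O(\kappa)$, with $\kappa\lesssim\lambda$, then
\begin{equation}\label{str}
\norm{e^{\pm it|D|}f}_{L^2(0,T;L^\infty)}\lesssim(\kappa\lambda\log(2+\kappa T))^{1/2}\norm f .
\end{equation}
This follows by the $TT^*$ argument from the kernel bound $\kappa^3(1+\kappa^2|t|/\lambda)^{-1}$, as in \cite{KT}. Fourth, suppose $\mathcal F$ is smooth and vanishes to order $d\geq1$ at $0$, $U$ is small in $W^{1,\infty}$, and $|\alpha|\leq N$. Then on every unit ball $B$ the Moser inequalities give
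\begin{equation}\label{moser}
\begin{split}
\norm{\partial^\alpha\mathcal F(U)}_{L^2(B)}&\lesssim\norm U^{d-1}_{L^\infty(B)}\norm U_{H^N(B)},\\
\norm{[\partial^\alpha,\mathcal F(U)]\nabla U}_{L^2(B)}&\lesssim\norm U^d_{W^{1,\infty}(B)}\norm U_{H^N(B)} .
\end{split}
\end{equation}

\section{Norms and Statement of the Main Theorems}

Fix $a\in(\frac12,1]$ and an integer $N>8a/(2a-1)$. Put
$$b=a(1-4/N)\in(\tfrac12,1),\qquad\sigma=\tfrac12+\eta,\qquad\Lambda=\nu^{-1/3},$$
where $\eta>0$ is a small multiple of $b-\frac12$, and $\Lambda=\infty$ if $\nu=0$.

The following norms on $[0,T]$ are used for $0\leq\nu\leq1$. Let
$$\norm V_E=\sup_t\norm{V(t)},\qquad\norm V_{LE}=\norm{\jb x^{-\sigma}V}_2,\qquad M=\min(1,\nu^{1/2}|D|).$$
The flux through light cones is measured by
$$\norm V_{Fl}^2=\sup\frac1\ell\int_J\int_{|\pm|x-y|-t-c|\leq\ell}|V^{\pm\omega_y}|^2\,dx\,dt,\qquad\omega_y=\frac{x-y}{|x-y|}.$$
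The supremum is over both signs, $y\in\R^3$, $c\in\R$, $\ell\geq1$, and intervals $J$ with $\nu|J|\leq\ell^2$. The deviation from a free wave is measured by
$$\norm Z_X=\norm Z_E+\sup_{h>0}h^{-1/2}\jb h^{-\eta}\norm{Z_h}_2,\qquad Z_h(t)=e^{hA}Z(t+h)-Z(t).$$
For a field $V=(K,w)$ we set
\begin{align*}
\norm V_{Y'}&=\norm V_E+\norm V_{LE}+\norm{MV}_2+\norm{\tr K}_2+\sup_\lambda\lambda^{-1/2}\norm{\Pi P_\lambda V}_X,\\
\norm V_Y&=\norm V_{Y'}+\norm V_{Fl}.
\end{align*}
Restriction to a time interval is bounded in these norms, and translation by $y$ costs at most a factor $C\jb y^\sigma$. Hence
\begin{equation}\label{lp}
\norm{\nabla P_{\leq\lambda}V}_Y\lesssim\lambda\norm V_Y,\qquad\norm{P_{>\lambda}V}_Y\lesssim\lambda^{-k}\norm{\nabla^kV}_Y\quad(k\geq0).
\end{equation}
Finally, $\norm U_{H^N}^2=\sum_{|\alpha|\leq N}\norm{\partial^\alpha U}^2$.

\begin{theorem}\label{main}
There are constants $\eps_0$ and $C$, depending only on $W$, $a$ and $N$, with the following property. Let $\nu\geq0$ and $\eps\leq\eps_0$. Suppose that $U_0$ satisfies \eqref{con} and
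\begin{equation}\label{hyp}
\norm{U_0}_{H^N}\leq\eps,\qquad\norm{U_0-U_0^R}\leq\eps\,\theta(R)^a\quad\text{whenever }\nu^{1/3}\leq\theta(R)\leq1 .
\end{equation}
Then \eqref{pde}--\eqref{con} has a unique solution $U\in C([0,\infty);H^N)$ with $U(0)=U_0$, and for all $t\geq0$
\begin{equation}\label{concl}
\norm{U(t)}_{H^N}^2+2\nu\int_0^t\norm{\nabla v}_{H^N}^2\,d\tau\leq(1+C\eps)\norm{U_0}_{H^N}^2 .
\end{equation}
\end{theorem}

With $a=1$ and $N=9$, the hypothesis holds for every $\nu$ as soon as $\norm{U_0}_{H^9}+\norm{\Om U_0}$ is small. This covers the data of \cite{Ke}.

\begin{theorem}\label{sharp}
Suppose $\gamma\neq0$. Let $N\geq4$ be any integer and let $\mathsf M>1$. There is a constant $C$ such that for all small $\delta>0$ there are smooth data $U_0$ satisfying \eqref{con} and
$$\norm{U_0}_{H^N}\leq C\delta^{1/2},\qquad\norm{\Om U_0}\leq C\delta^{-1/2},$$
with the following property. For every $0\leq\nu\leq\delta^3/C$, the solution exists up to a time $T\leq C/\delta$ at which $\norm{U(T)}_{H^N}>\mathsf M\norm{U_0}_{H^N}$.
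\end{theorem}

\begin{corollary}
Let $0\leq s\leq1$, and measure the size of the data by $\norm{U_0}_{H^N}+\norm{\jb\Om^sU_0}$.
\begin{enumerate}
\item If $s>1/2$ and $N>8s/(2s-1)$, then data of size at most $c$ have global solutions with $\norm{U(t)}_{H^N}\leq2\norm{U_0}_{H^N}$. Here $c>0$ is independent of $\nu\geq0$.
\item If $s\leq1/2$, $\varkappa>(1-2s)/6$ and $N\geq N(s,\varkappa)$, the same is true for $0<\nu\leq1$ and data of size at most $c\nu^\varkappa$.
\item If $s<1/2$, $\gamma\neq0$, $N\geq4$ and $\varkappa<(1-2s)/6$, then no bound $\norm{U(t)}_{H^N}\leq\mathsf M\norm{U_0}_{H^N}$ holds for all data of size at most $c\nu^\varkappa$ with $c$ and $\mathsf M$ independent of $\nu$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\norm{U_0-U_0^R}\lesssim\theta(R)^s\norm{\jb\Om^sU_0}$. For (1) take $a=s$, and for (2) take $a=\min(1,s+3\varkappa)$. For (3) take $\nu=\delta^3/C$ in Theorem \ref{sharp}. By interpolation, those data have size $O(\delta^{1/2-s})=O(\nu^{(1-2s)/6})$.
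\end{proof}

We remark that Theorem \ref{sharp} concerns the energy bound and does not assert that singularities form. The endpoint $a=1/2$ is left open, and optimality is not claimed when $\gamma=0$.

Until the last step of section 9 we assume that $0\leq\nu\leq1$, and that $T\leq\Lambda^{15}$ is finite.

\section{The Null Condition}

We consider constant trilinear forms $C(Z,V_1,V_2)$. Either of the first two arguments may be the gradient of a field. For such an argument, $\Sh_\omega$ is understood to mean $\omega\otimes\Sh_\omega$. This convention is harmless, because for a field $V$
\begin{equation}\label{jet}
\operatorname{dist}(\nabla V,\omega\otimes\Sh_\omega)\lesssim\sum_k|(\partial_kV)^\omega| .
\end{equation}
Indeed, let $\tau\perp\omega$ be a unit vector. Then $(\partial_\tau K)e_l=(\partial_lK-\partial_lw\otimes\omega)\tau$, and $|\partial_\tau w|\leq|\partial_\tau K|+|\partial_\tau K-\partial_\tau w\otimes\omega|$.

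Call $C$ \emph{null} if it vanishes whenever all three arguments lie in the same $\Sh_\omega$. Call it \emph{strongly null} if it vanishes whenever the first two do. Every rotation invariant form is null, since rotation through $\pi$ about $\omega$ acts on $\Sh_\omega$ as $-1$.

If $V'$ and $\nabla V''$ lie in $\Sh_\omega$ with polarizations $\zeta'$ and $\zeta''$, then \eqref{pde} gives
\begin{equation}\label{Qshear}
Q(V',\nabla V'')=\big(0,\ (1+\tfrac\beta2)(\zeta'\cdot\zeta'')\,\omega\big).
\end{equation}
Define
$$\tilde Q(V',\nabla V'')=Q(V',\nabla V'')-\big(0,(1+\tfrac\beta2)K':\nabla K''\big).$$
Then $\tilde Q(V',\nabla V'')\cdot V$ is strongly null. Also $\Pi\tilde Q(U,\nabla U)=\Pi Q(U,\nabla U)$, because the two differ by a gradient in the velocity component.

To measure null forms pointwise, put
$$[Z,V]=\inf\Big\{\sum_i|Z_i||V^{\omega_i}|+|Z'||V|\ :\ Z=\sum_iZ_i+Z',\ Z_i\in\Sh_{\omega_i}\Big\}.$$
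This is a seminorm in $Z$, and $[Z,V]\leq|Z||V|$. For a null form,
\begin{equation}\label{ptnull}
|C(Z,V_1,V_2)|\lesssim[Z,V_1]\,|V_2|+[Z,V_2]\,|V_1| .
\end{equation}
For a strongly null form the second term is absent.

The estimates below are stated for undifferentiated arguments. The same proofs allow derivatives on a frequency localized $Z$, each at the cost of one power of its frequency. By \eqref{jet}, they also allow $\nabla V$ in place of $V$ or $V_1$.

\section{Bilinear Estimates}

In this section $\ell=\max(1,1/\kappa)$, and $r\geq1$ is dyadic.

\begin{lemma}\label{sph}
Let $Z=\Gamma_jZ$ be a free wave with frequencies $|\xi|\sim\kappa$, and let $\nu|J|\leq\ell^2$. Then for every field $V$,
$$\norm{[Z,V]}_{L^2(J\times\{\jb x\sim r\})}\lesssim\kappa\jb\kappa^{1/2}\,r^\eta\min(1,j\ell/r)\,\norm{Z(0)}\,\norm V_Y .$$
\end{lemma}

\begin{proof}
We treat $Z=e^{-it|D|}f$ with $f=\Pi_+f$ and $\norm f=1$. The other sign is the same. Let $\rho=C_0j\ell$ with $C_0$ large. We first show that $Z$ is radiated by sources in the ball $|y|\leq\rho$.

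By Plancherel's theorem in $s$, the operator
$$\mathcal T=\int_\R e^{is|D|}1_{|y|\leq\rho}\,e^{-is|D|}\,ds$$
acts on spherical harmonics of degree $l$ as the multiplier $c\int_0^\rho\mathsf u_l(z|\xi|)^2dz$. Here $\mathsf u_l(z)=(\pi z/2)^{1/2}J_{l+1/2}(z)$ solves $\mathsf u''+(1-l(l+1)z^{-2})\mathsf u=0$. The quantity $\mathsf u_l'^2+(1-l(l+1)z^{-2})\mathsf u_l^2$ tends to $1$ at infinity, and its logarithmic derivative is $O(l^2z^{-3})$ for $z\geq2(l+1)$. So $\mathsf u_l^2$ has integral comparable to $1$ on each unit interval in that range. Since $\rho\kappa\geq C_0j$, the multiplier is $\gtrsim\rho$ for $l\leq j+2$ and $|\xi|\sim\kappa$. Therefore $g(s)=1_{|y|\leq\rho}e^{-is|D|}\mathcal T^{-1}f$ satisfies $\norm g_2\lesssim\rho^{-1/2}$, and
$$Z(t,x)=\int_{|y|\leq\rho}\int_\R\mathcal K(t-s,x-y)g(s,y)\,ds\,dy ,$$
where $\mathcal K$ is the kernel of $e^{-it|D|}\Pi_+$, smoothly localized to $|\xi|\sim\kappa$.

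Stationary phase on the sphere gives $\mathcal K=\mathcal K^++\mathcal K^-$ with
\begin{equation}\label{ker}
|\mathcal K^\pm(t,x)|+\jb{\kappa x}\,|(1-\pi_{\pm x/|x|})\mathcal K^\pm(t,x)|\lesssim\kappa^3\jb{\kappa x}^{-1}\jb{\kappa(t\mp|x|)}^{-10}.
\end{equation}
Let $g_y=\kappa\jb{\kappa\,\cdot}^{-10}*|g(\cdot,y)|$. Then
$$[Z,V]\lesssim\int_{|y|\leq\rho}\Big(\sum_\pm\frac{\kappa\,g_y(t\mp|x-y|)}{|x-y|}|V^{\pm\omega_y}|+\frac{\kappa^{5/2}\norm{g(\cdot,y)}_{L^2}}{\jb{\kappa(x-y)}^2}|V|\Big)dy .$$

Summing over intervals of length $\ell$, we have $\sum\ell\sup g_y^2\lesssim\jb\kappa\norm{g(\cdot,y)}_{L^2}^2$. Hence
$$\int_J\int g_y(t\mp|x-y|)^2|V^{\pm\omega_y}|^2dx\,dt\lesssim\jb\kappa\norm{g(\cdot,y)}_{L^2}^2\norm V_{Fl}^2 .$$
Also $\int_{|y|\leq\rho}|x-y|^{-2}dy\lesssim\rho^3(\rho+r)^{-2}$. By Cauchy--Schwarz in $y$, the first term contributes $\kappa\jb\kappa^{1/2}\frac\rho{\rho+r}\norm V_{Fl}$.

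By Cauchy--Schwarz and $\kappa\rho\geq1$, the second term is $\lesssim\kappa\rho^{-1/2}(\frac\rho{\rho+r})^2|V|$. Its norm is $\lesssim\kappa r^\eta\frac\rho{\rho+r}\norm V_{LE}$.
\end{proof}

To pass from free waves to a general $Z=\Pi Z$, let $h$ be dyadic. Let $Z^{[h]}$ be the atom obtained by replacing $e^{tA}Z(t)$ by its mean on each dyadic interval of length $h$. The definition of the $X$ norm gives
\begin{equation}\label{haar}
\norm{Z-Z^{[h]}}_2\lesssim h^{1/2}\jb h^\eta\norm Z_X,\qquad\operatorname{mass}(Z^{[h/2]}-Z^{[h]})\lesssim\jb h^\eta\norm Z_X .
\end{equation}
Moreover the mass of $Z^{[h]}$ is at most $h^{-1/2}\norm Z_2$.

\begin{lemma}\label{bil}
Let $Z=\Pi\Gamma_jZ$ have frequencies $|\xi|\sim\kappa$. Then
$$\norm{\jb x^\sigma[Z,V]}_2\lesssim\min(1,\kappa^\eta)\jb\kappa^{3/2}j^{b-\eta}\big(\norm Z_X+\norm Z_{LE}+\norm{MZ}_2\big)\norm V_Y .$$
\end{lemma}

\begin{proof}
Normalize the last two factors to one, and work on $\jb x\sim r$. Let $h_1$ be the largest dyadic number not exceeding $\min(r,\ell^2/\nu)$. Write
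$$Z=(Z-Z^{[r^{-2}]})+\sum_{r^{-2}<h\leq h_1}(Z^{[h/2]}-Z^{[h]})+Z^{[h_1]} .$$
By \eqref{haar} and Bernstein's inequality, the first term is $O(\kappa^{3/2}r^{-1})$ in $L^2_tL^\infty_x$. We pair it with $\norm V_E$. The atoms in the sum have total mass $O(r^{2\eta})$.

If $h_1<r$, then $Z^{[h_1]}$ has mass $O(1)$, because $\norm Z_2\lesssim\ell\nu^{-1/2}\norm{MZ}_2$. If $h_1=r$, write
$$Z=\tilde\Pi(1_{|x|\leq Cr}Z)+\tilde\Pi(1_{|x|>Cr}Z),$$
where $\tilde\Pi$ is $\Pi$ localized to $|\xi|\sim\kappa$. The first part contributes to $Z^{[r]}$ an atom of mass $O(r^{\sigma-1/2})$. By \eqref{ker}, the second contributes a function which is $O(\kappa^{3/2}(\kappa r)^{-5/4})$ on $\jb x\sim r$. We pair that function with $\norm V_{LE}$.

Applying Lemma \ref{sph} on each interval of each atom, we conclude that
$$\norm{[Z,V]}_{L^2(\jb x\sim r)}\lesssim\kappa\jb\kappa^{1/2}r^{3\eta}(j\ell/r)^{b-\eta}+\kappa^{3/2}r^{-1}+\kappa^{1/4}r^{\sigma-5/4}.$$
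Multiply by $r^\sigma$ and sum over $r$. The sum converges since $b>1/2$ and $\eta$ is small.
\end{proof}

\section{Oscillation in Time}

In this section $\nu>0$. By \eqref{haar} and $T\leq\Lambda^{15}$, for $h\leq1$ the function $Z^{[h]}$ is a sum of atoms supported in $[0,2\Lambda^{15}]$, with total mass $\lesssim\Lambda^{15\eta}\log(2/h)\norm Z_X$.

Suppose $Z=\Pi Z$ has frequencies $|\xi|\lesssim\lambda$, and cut it into pieces $Z_c$ with disjoint Fourier supports of diameter $O(\kappa)$. Apply \eqref{str} to the atoms, with $h\sim\jb\kappa^{-1}$, and Bernstein's inequality to $Z-Z^{[h]}$. This gives
\begin{equation}\label{strX}
\Big(\sum_c\norm{Z_c}^2_{L^2_tL^\infty_x}\Big)^{1/2}\lesssim(\Lambda\jb\kappa)^{C\eta}(\kappa\lambda)^{1/2}\norm Z_X .
\end{equation}

A \emph{weight} is a function of one of the two forms
\begin{align*}
q&=\chi(\pm|x-y|-t),&&\norm\chi_{L^\infty}+\norm{\chi'}_{L^1}\lesssim1,\\
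q&=q(x),&&|q|+\jb x|\nabla q|\lesssim1 .
\end{align*}

\begin{lemma}\label{wt}
Let $V$ be an atom of mass one supported in $[0,2\Lambda^{15}]$, and let $q$ be a weight. Then
$$\norm{\Pi(qV)}_X+\sup_\kappa\kappa^{1/2}\norm{\dot P_\kappa(1-\Pi)(qV)}_2\lesssim\Lambda^{30\eta}.$$
\end{lemma}

\begin{proof}
For a weight of the first kind, put $d=|\chi'(\pm|x-y|-t)|$, $\omega=\pm\omega_y$ and $\mathring V=|V^\omega|$. For one of the second kind, put $d=\jb x^{-1}$ and $\mathring V=|V|$. On $[0,2\Lambda^{15}]$ every free wave $Z$ satisfies
$$\norm{d^{1/2}\mathring Z}_2\lesssim\Lambda^{15\eta}\norm{Z(0)} .$$
In the first case this is the energy identity weighted by a primitive of $|\chi'|$. In the second it follows from \eqref{freele} on $|x|\leq\Lambda^{15}$ and from conservation of energy elsewhere.

Within an interval of the atom, $|L(qV)\cdot Z|\lesssim d\mathring V\mathring Z$. In the first case the reason is that $L(qV)=\chi'(A(\omega)-1)V$, and the symmetric matrix $A(\omega)-1$ annihilates $\Sh_\omega$. By duality, if $t$ and $t+h$ lie in the same interval,
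$$\norm{(\Pi qV)_h(t)}\lesssim\Lambda^{15\eta}\norm{d^{1/2}\mathring V}_{L^2((t,t+h)\times\R^3)} .$$
For each interval, the set of $t$ such that exactly one of $t$, $t+h$ belongs to it has measure at most $2h$. Squaring and integrating in $t$ gives the $X$ bound.

The matrix part of $qV$ is traceless. Its curl and the divergence of the vector part are $O(d\mathring V)$. Thus $(1-\Pi)(qV)$ is a multiplier of order $-1$ applied to a function that is $O(d\mathring V)$. With $k=\kappa^3\jb{\kappa x}^{-10}$ we have $k*d\lesssim\kappa$ in both cases, so
$$\kappa^2|\dot P_\kappa(1-\Pi)(qV)|^2\lesssim(k*d)\,\big(k*(d\mathring V^2)\big)\lesssim\kappa\,k*(d\mathring V^2).$$
Integration finishes the proof.
\end{proof}

\begin{lemma}\label{osc}
Let $C$ be null and let $q$ be a weight. Let $Z=\Pi Z$ have frequencies $|\xi|\lesssim\mu$, where $\mu\geq1$. Then for all fields $V_1$ and $V_2$,
$$\Big|\iint q\,C(Z,V_1,V_2)\Big|\lesssim(\mu\Lambda)^{C\eta}\big(\mu\Lambda^{1/2}\norm Z_X+\mu^{1/2}\Lambda\norm{LZ}_2\big)\norm{V_1}_{Y'}\norm{V_2}_{Y'} .$$
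\end{lemma}

\begin{proof}
Let $\norm{V_i}_{Y'}=1$. We write $\lessapprox$ for bounds that hold up to a factor $(\mu\Lambda)^{C\eta}$.

\medskip
\noindent\textit{Reductions.} Since $\nu^{1/2}=\Lambda^{-3/2}$, the bounds on $MV_i$ and on the traces give
\begin{equation}\label{damp}
\norm{V_i-\Pi P_{\leq\Lambda}V_i}_2\lesssim\Lambda^{1/2},\qquad\norm{\dot P_\lambda V_i}_2\lesssim\Lambda^{3/2}/\lambda\quad(\lambda\lesssim\Lambda).
\end{equation}
By \eqref{strX}, $\norm Z_{L^2L^\infty}\lessapprox\mu\norm Z_X$. So a change in $V_i$ of size $\Lambda^{1/2}$ in $L^2_{t,x}$ is acceptable, provided the $E$ norm stays bounded. We may therefore replace $V_i$ by $\Pi P_{\leq\Lambda}V_i$, which has $X$ norm $O(\Lambda^{1/2})$. We may then replace $V_2$ by $V_2^{[1]}$. By Lemma \ref{wt}, the function $V_3=qV_2$ satisfies
$$\norm{V_3}_E\lesssim1,\qquad\norm{\Pi V_3}_X+\sup_\kappa\kappa^{1/2}\norm{\dot P_\kappa(1-\Pi)V_3}_2\lessapprox\Lambda^{1/2}.$$

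Only frequencies $O(\mu+\Lambda)$ contribute to $\iint C(Z,V_1,V_3)$. Frequencies below $(\mu\Lambda)^{-20}$ contribute $O(\norm Z_E)$, by Bernstein's inequality and $T\leq\Lambda^{15}$. At a logarithmic cost, we may thus give each factor a fixed dyadic frequency. Let $\lambda$ be that of $V_1$, and let $\kappa\lesssim\mu$ be the least of the three. Cut frequency space into cubes of side $\kappa$. The lowest factor meets $O(1)$ cubes, and the cubes of the other two determine each other up to $O(1)$ choices.

By \eqref{strX}, the contribution of $(1-\Pi)V_3$ is $\lessapprox(\kappa\mu)^{1/2}\norm Z_X\cdot\kappa^{-1/2}\Lambda^{1/2}$, which is acceptable. So we may assume that each factor lies in the range of $\Pi_+$ or of $\Pi_-$.

\medskip
\noindent\textit{Angles.} Write the three frequencies as $\tau_i\omega_i$ with $\tau_i\in\R$, so that the $i$th Fourier transform lies in $\Sh_{\omega_i}$. Then $\sum\tau_i\omega_i=0$. Two of the $\tau_i$ have the same sign, say $\tau_1$ and $\tau_2$. Hence
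\begin{equation}\label{res}
\Big|\sum_i\tau_i\Big|=\frac12\sum_{i=1,2}|\tau_i||\omega_i-\omega_3|^2\gtrsim\kappa\max_{i,j}|\omega_i-\omega_j|^2 .
\end{equation}
Take a Whitney partition of $(S^2)^3$ relative to the diagonal, stopped at the scale $\theta_0\sim(\mu\Lambda)^{-20}$. Its pieces are products of caps of dyadic size $\theta\geq\theta_0$. On each piece $\max|\omega_i-\omega_j|\lesssim\theta$, and the reverse inequality holds unless $\theta=\theta_0$. Each cap occurs in $O(1)$ products of its size.

On one product, compare each $\pi_{\omega_i}$ with a single fixed $\pi_\omega$. By the null condition, $C$ becomes $\theta$ times a finite sum of products of the three factors, each modified by a bounded Fourier multiplier. All our norms are based on $L^2_x$, so these multipliers are harmless. The scale $\theta_0$ contributes $O(\theta_0T\mu^{3/2}\norm Z_E)$. It remains to treat a single $\theta>\theta_0$.

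\medskip
\noindent\textit{Modulations.} Let $d=c\kappa\theta^2$. Choose a Schwartz function $k$ with $\hat k(0)=1$ and $\hat k$ supported in $[-1,1]$. For each of the three factors put
$$Z^{lo}(t)=\int k(s)\,e^{sA/d}Z(t+s/d)\,ds,\qquad Z^{hi}=Z-Z^{lo}.$$
The low part inherits the bounds in $E$, in $L^2_{t,x}$ and in \eqref{strX}. The high part satisfies $\norm{Z^{hi}}_2\lessapprox d^{-1/2}\norm Z_X$. By \eqref{res}, three low parts contribute nothing if $c$ is small. In the remaining terms we sum over caps and cubes by Cauchy--Schwarz.

Suppose $V_1$ or $V_3$ is high. Estimate it in $L^2_{t,x}$, the other one in $E$, and $Z$ by \eqref{strX}. The result is
$$\lessapprox\theta\cdot d^{-1/2}\Lambda^{1/2}\cdot(\kappa\mu)^{1/2}\norm Z_X\lesssim\mu^{1/2}\Lambda^{1/2}\norm Z_X .$$

Suppose $Z$ is high and $\lambda\leq\Lambda^{1/2}$. Apply \eqref{strX} to $V_1$, whose $X$ norm is now $O(\jb\lambda^{1/2})$. The result is
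$$\lessapprox\theta\cdot d^{-1/2}\norm Z_X\cdot(\kappa\lambda)^{1/2}\jb\lambda^{1/2}\lesssim\Lambda^{1/2}\norm Z_X .$$

Finally suppose $Z$ is high and $\lambda>\Lambda^{1/2}$. Then $Z^{hi}=Z'+Z''$, where $\norm{Z'}_2\lesssim d^{-1}\norm{LZ}_2$ and $\norm{Z''}_{L^1L^2}\lesssim d^{-1}\norm Z_E$. The term $Z''$ comes from the jumps at $t=0$ and $t=T$. Each piece of the lowest factor has Fourier support of volume $O(\kappa^3\theta^2)$. By Bernstein's inequality and \eqref{damp}, the result is
$$\lesssim\theta\cdot\kappa^{3/2}\theta\cdot d^{-1}\big(\norm{LZ}_2\Lambda^{3/2}/\lambda+\norm Z_E\big)\lesssim\mu^{1/2}\big(\Lambda\norm{LZ}_2+\norm Z_X\big).$$
This completes the proof.
\end{proof}

\section{Bootstrapping}

Throughout this section $U$ is a solution on $[0,T]$ such that, for a small $\eps_1$,
\begin{equation}\label{boot}
\sum_{|\alpha|\leq N}\norm{\partial^\alpha U}_Y\leq\eps_1,\qquad\norm{U-U^R}_Y\leq\eps_1\theta(R)^a\quad(\Lambda^{-1}\leq\theta(R)\leq1).
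\end{equation}
Every rotation of $U$ satisfies the same bounds, up to a constant. Split
$$U=U^\flat+U^\sharp,\qquad U^\flat=\sum_{j\leq\Lambda}\Gamma_jU .$$
If $\nu=0$, then $U^\sharp$ vanishes, and so do the functions $m$ and $m_1$ below. The norm $Y'$ is built from rotation invariant Hilbert seminorms, and $\min(j^{-a},\mu^{-N})\leq j^{-b}\mu^{-4}$. Hence \eqref{ang} and \eqref{lp} give
\begin{equation}\label{interp}
\norm{\Gamma_jU_\mu}_{Y'}\lesssim\eps_1\mu^{-4}j^{-b}\quad(j\leq\Lambda),\qquad\norm{U^\sharp_\mu}_{Y'}\lesssim\eps_1\mu^{-4}\Lambda^{-b}.
\end{equation}

\begin{lemma}\label{env}
There are functions $0\leq m(t)\leq1$ and $m_1(t)\geq0$ with $\norm m_{L^2}+\norm{m_1}_{L^1\cap L^2}\lesssim\Lambda^{-1/2}$ such that
\begin{align}
\norm{\jb x^\sigma[\Pi U^\flat_\mu,V]}_2&\lesssim\eps_1\mu^{-2}\norm V_Y,\label{e1}\\
\norm{\Pi U_\mu^\sharp}_{L^2L^\infty}+\norm{U_\mu^\sharp}_{L^2L^\infty}&\lesssim\eps_1\mu^{-9/4}\Lambda^{-1/2-\eta},\label{e2}\\
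\sum_{|\alpha|\leq2}|\partial^\alpha U|&\lesssim\eps_1u,\qquad u=\jb x^{-\sigma-\eta}+m(t),\label{e3}\\
|(1-\Pi)U_\mu|&\lesssim\eps_1\mu^{-2}\big(\jb x^{-2\sigma}+m_1(t)\big).\label{e4}
\end{align}
In particular $\norm{uV}_2\lesssim\norm V_E+\norm V_{LE}$.
\end{lemma}

\begin{proof}
By \eqref{interp}, the norms of $Z=\Pi\dot P_\kappa\Gamma_jU$ in Lemma \ref{bil} are $O(\eps_1\jb\kappa^{-7/2}j^{-b})$. Summation gives \eqref{e1}. For \eqref{e2}, apply \eqref{strX} to $\Pi U^\sharp_\mu$, and apply \eqref{nonshear} and Bernstein's inequality to $(1-\Pi)U^\sharp_\mu$. Both are $O(\eps_1(\mu\Lambda)^{C\eta}\mu^{-5/2}\Lambda^{-b})$.

Bernstein's inequalities on $\R^3$ and $S^2$, together with $r^2\norm{f(r\,\cdot)}^2_{L^2(S^2)}\lesssim\norm f\norm{\nabla f}$, give
$$|\partial^\alpha\dot P_\kappa\Gamma_jU|\lesssim\kappa^{|\alpha|+3/2}\min\Big(1,\frac j{\kappa|x|}\Big)\eps_1\jb\kappa^{-4}j^{-b}.$$
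For $|\alpha|\leq2$ the sum over $\kappa$ and $j\leq\Lambda$ is $O(\eps_1\jb x^{-\sigma-\eta})$. This proves \eqref{e3} with $m=\min(1,\eps_1^{-1}\norm{U^\sharp(t)}_{W^{2,\infty}})$. By \eqref{e2}, $\norm m_{L^2}\lesssim\Lambda^{-1/2-\eta}$.

The function $\tr G$ and its first two derivatives are $O(\eps_1^2u^2)$. By \eqref{nonshear}, this gives \eqref{e4} for $\mu\geq2$. Since also $\norm{\tr G}_{L^1}\lesssim\eps_1^2$, for $\kappa\leq1$ we have
$$|\dot P_\kappa(1-\Pi)U|\lesssim\eps_1^2\big(\min(\kappa,\jb x^{-1})^{2\sigma+2\eta}+\min(m^2,\kappa^3)\big).$$
Take $m_1=\sum_{\kappa\leq1}\min(m^2,\kappa^3)$. Because $T\leq\Lambda^{15}$, the sum costs only a factor $\log2\Lambda$ in $L^1_t$ and $L^2_t$.
\end{proof}

We shall estimate two kinds of fields $V=(K,w)$ at once.
\begin{enumerate}
\item[(I)] $V=\partial^\alpha U$ with $|\alpha|\leq N$. Here $\mathbf V$ denotes the list of all these derivatives.
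\item[(II)] $V=\mathbf V=U-U^R$.
\end{enumerate}
In either case put $\mm=\norm{\mathbf V}_Y$. Differentiating or subtracting \eqref{ql} and \eqref{cons}, we get
\begin{align}
LV+B^l(U)\partial_lV&=(f,\ g+\nu\Delta w-\nabla p'),\label{lin}\\
LV&=(\nabla n_0',\ \nu\Delta w+\nabla\cdot n_1').\label{lincons}
\end{align}
Recall that $\tr G$ is quadratic and that $\tr(F\partial_kG)=0$. Then \eqref{moser} and \eqref{e3} give
\begin{equation}\label{l2}
\norm{(f,\,g,\,p',\,n_0',\,n_1',\,\tr K,\,\tr(F\partial_kK))}_2\lesssim\eps_1\norm{u\mathbf V}_2\lesssim\eps_1\mm .
\end{equation}
They also give $(f,g)=\mathcal Q+O(\eps_1^2u^2\mathbf V)$, where such bounds are meant in $L^2$ of every unit ball. Here $\mathcal Q=Q(U,\nabla V)-\partial^\alpha Q(U,\nabla U)$ in case (I), and $\mathcal Q=-Q(V,\nabla U^R)$ in case (II). Define $\tilde{\mathcal Q}$ in the same way from $\tilde Q$. Keeping the terms of order three and higher in conservative form, we have
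\begin{equation}\label{proj}
L\Pi V=\Pi\big((0,\nu\Delta w)-\tilde Q(U,\nabla V)+\tilde{\mathcal Q}+\partial_l\mathcal F^l\big),\qquad\mathcal F^l=O(\eps_1^2u^2\mathbf V).
\end{equation}

The quadratic terms are summed over frequencies as follows. In case (I), each term of $\mathcal Q$ has two factors, which carry at least one derivative each and at most $N+1$ in total. Let $\mu$ be the frequency of the lower factor. If that factor is $\nabla^kU_\mu$, then by \eqref{lp} the part of the other factor at frequencies $\gtrsim\mu$ has $Y$ norm $O(\mu^{1-k}\mm)$. In case (II) we decompose only $\nabla U^R$, and the same holds with $k=1$. In $P_\lambda\tilde Q(U_\mu,\nabla V)$, we may replace $\nabla V$ by its part at frequencies $O(\lambda+\mu)$, whose $Y$ norm is $O(\lambda\mu\mm)$. We record the conclusion.

\medskip
\noindent\textbf{Summation rule.} An estimate in which $U_\mu$ costs $\eps_1\mu^{-5/4}$ and the other factor costs its $Y$ norm yields $\eps_1\mm$ for $\mathcal Q$ and $\tilde{\mathcal Q}$. It yields $\lambda\eps_1\mm$ for $P_\lambda\tilde Q(U,\nabla V)$.

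\begin{lemma}\label{tri}
If $C$ is null and $q$ is a weight, then for all fields $V_1$ and $V_2$,
$$\Big|\iint q\,C(U_\mu,V_1,V_2)\Big|\lesssim\eps_1\mu^{-5/4}\norm{V_1}_Y\norm{V_2}_Y .$$
If $C$ is strongly null, $\norm{V_2}_Y$ may be replaced by $\norm{V_2}_{Y'}$.
\end{lemma}

\begin{proof}
Write $U_\mu=\Pi U_\mu^\flat+(1-\Pi)U_\mu+\Pi U_\mu^\sharp$. The first part is bounded by \eqref{ptnull} and \eqref{e1}, and the second by \eqref{e4}. For $Z=\Pi U_\mu^\sharp$ we have $\norm Z_X\lesssim\eps_1\mu^{-7/2}\Lambda^{-b}$ by \eqref{interp}. We claim that
\begin{equation}\label{LZ}
\norm{LZ}_2\lesssim\eps_1\mu^{-2}\Lambda^{-1/2-b}.
\end{equation}
Given this, Lemma \ref{osc} bounds the third part with the constant $\eps_1(\mu\Lambda)^{C\eta}\mu^{-3/2}\Lambda^{1/2-b}$, which is enough.

To prove \eqref{LZ}, apply \eqref{e1}, \eqref{e2}, \eqref{e4} and the summation rule to \eqref{proj}. For the remaining terms use $u^2\lesssim\jb x^{-2\sigma}+m$ and $\norm{\nu\Delta w_\mu}_2\lesssim\nu^{1/2}\mu^2\norm{MV}_2$. We obtain $L\Pi V_\mu=F_1+F_2$, where $F_1$ has frequencies $O(\mu)$ and
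$$\norm{\jb x^\sigma F_1}_2\lesssim\mu\mm,\qquad\norm{F_2}_2\lesssim\mu^2\Lambda^{-1/2}\mm .$$
On each sphere $|x|=r$, the $L^2$ norm of $F_1^\sharp$ is bounded both by that of $F_1$ and by $C\Lambda^{-1}$ times that of $\Om F_1$. Since $|\Om F_1|\lesssim\jb x(|F_1|+|\nabla F_1|)$, it follows that
$$\norm{F_1^\sharp}_2^2\lesssim\mu\Lambda^{-1}\norm{\jb x^{1/2}F_1}_2^2 .$$
Thus $\norm{(F_1+F_2)^\sharp}_2\lesssim\mu^2\Lambda^{-1/2}\mm$.

By case (I), $L\Pi U_\mu$ has such a decomposition with $\eps_1\mu^{-N}$ in place of $\mm$. By case (II) and \eqref{ang}, the final bound also holds for $LZ$ with $\eps_1\Lambda^{-a}$ in place of $\mm$. The smaller of the two gives \eqref{LZ}.
\end{proof}

\section{Energy Estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{boot}, and let $V$ be as in (I) or (II). We show that the square of each part of $\norm V_Y$ is $O(\mathcal E)$, where
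$$\mathcal E=\norm{\mathbf V(0)}^2+\eps_1\mm^2 .$$
At top order the identities below are justified by mollification.

\medskip
\noindent\textit{Energy.} Let $\bA=\Psi''(G)$, and put
$$\mathsf e=\tfrac12(\bA K:K+|w|^2),\qquad\mathsf j^l=v^l\mathsf e+H^p_i\bA^{lm}_{pj}w^iK^j_m .$$
From \eqref{lin},
\begin{equation}\label{enid}
\begin{split}
\partial_t\mathsf e+\partial_l\mathsf j^l={}&\tfrac12(D_t\bA)K:K+\partial_l(H^p_i\bA^{lm}_{pj})w^iK^j_m+\bA K:f+w\cdot g\\
&+w\cdot(\nu\Delta w-\nabla p').
\end{split}
\end{equation}
Recall that $D_tG=-H\nabla v$. The first line on the right is then the sum of a rotation invariant form $C(\nabla U,V,V)$, the term $\mathcal Q\cdot V$, and terms that are $O(\eps_1^2u^2\mathbf V^2)$. By Lemma \ref{tri} and the summation rule, its integral against any weight, over any time interval, is $O(\eps_1\mm^2)$. With $q=1$ we get
\begin{equation}\label{en}
\int\mathsf e(t)\,dx+\nu\int_0^t\norm{\nabla w}^2d\tau\leq\int\mathsf e(0)\,dx+C\eps_1\mm^2 .
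\end{equation}
So $\norm V_E^2+\nu\norm{\nabla w}_2^2\lesssim\mathcal E$. The trace of $K$ is covered by \eqref{l2}.

\medskip
\noindent\textit{Flux.} Let $\omega=\pm\omega_y$ and $q=\chi((\pm|x-y|-t-c)/\ell)$, where $0\leq\chi'\in C_0^\infty$ and $\chi'\geq1$ on $[-1,1]$. Put $q'=-\partial_tq$. Then $\nabla q=q'\omega$, and both $q$ and $q'$ are weights. Multiplying \eqref{enid} by $q$ and integrating over $J\times\R^3$ produces the term $\iint q'(\mathsf e-\mathsf j\cdot\omega)$.

In the cubic part of this term, replace $w\otimes\omega$ by $K$ and $\frac12(v\cdot\omega)|V|^2$ by $w\cdot Kv$. With $\bA_1$ the linear part of $\bA$, this gives
\begin{align*}
\mathsf e-\mathsf j\cdot\omega={}&\tfrac12|K-w\otimes\omega|^2-\big(\tfrac12\bA_1K:K+GK:K+w\cdot Kv\big)\\
&+O\big(|U||V||V^\omega|+|U|^2|V|^2\big).
\end{align*}
The cubic form in parentheses is rotation invariant, so Lemma \ref{tri} applies to it with the weight $q'$. The remainder and the pressure term $\iint q'p'\,w\cdot\omega$ are $O(\eps_1\mm^2)$, by \eqref{l2} and $|w\cdot\omega|\lesssim|V^\omega|$. The viscous term is bounded by a multiple of
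$$\nu\norm{\nabla w}_2^2+\ell^{-1}(\nu|J|)^{1/2}\norm V_E\,\nu^{1/2}\norm{\nabla w}_2\lesssim\mathcal E,$$
because $\nu|J|\leq\ell^2$. By \eqref{good}, $\norm V_{Fl}^2\lesssim\mathcal E$.

\medskip
\noindent\textit{Damping.} Write $K=\nabla\psi$ with $\psi\in\dot H^1$. Then \eqref{lincons} becomes
\begin{equation}\label{pot}
\partial_t\psi+w=n_0',\qquad\partial_tw+\Delta\psi=\nabla\cdot(\nu\nabla w+n_1').
\end{equation}
Consequently
$$\frac d{dt}\langle Mw,M\psi\rangle=\norm{MK}^2-\norm{Mw}^2-\langle M(\nu\nabla w+n_1'),MK\rangle+\langle Mw,Mn_0'\rangle .$$
We have $|\langle Mw,M\psi\rangle|\leq\norm V^2$ and $\norm{Mw}^2\leq\nu\norm{\nabla w}^2$. Integration in time gives $\norm{MV}_2^2\lesssim\mathcal E$.

\medskip
\noindent\textit{Local Energy Decay.} Let $K_k$ and $f_k$ denote columns, and put
$$\mathsf m_k=w\cdot FK_k,\qquad\mathsf t^l_k=v^l\mathsf m_k+K^p_k\bA^{lm}_{pj}K^j_m+\tfrac12\delta^l_k(|w|^2-\bA K:K).$$
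Using \eqref{lin}, $D_tF=\nabla v\,F$ and $\partial_lK_k=\partial_kK_l$, we find
\begin{equation}\label{mom}
\begin{split}
\partial_t\mathsf m_k+\partial_l\mathsf t^l_k={}&w\cdot\nabla v\,FK_k+K^p_k(\partial_l\bA^{lm}_{pj})K^j_m-\tfrac12(\partial_k\bA)K:K\\
&+w\cdot Ff_k+FK_k\cdot(g+\nu\Delta w-\nabla p').
\end{split}
\end{equation}
The cubic forms in the first line are null, since on $\Sh_\omega$ each is $\omega_k$ times an invariant scalar. Those coming from $\mathcal Q$ are null by \eqref{Qshear}.

The viscous term in \eqref{mom} loses a derivative. We therefore use the identity for $\tilde V=(\tilde K,\tilde w)=\mathcal JV$, where $\mathcal J=(1-\nu\Delta)^{-1}$. The operator $\mathcal J$ is bounded on $Y$, and
\begin{equation}\label{J}
\norm{V-\tilde V}_2+\nu^{1/2}\norm{\nabla\tilde V}_2+\nu\norm{\nabla^2\tilde V}_2\lesssim\norm{MV}_2 .
\end{equation}
The field $\tilde V$ solves \eqref{lin} with pressure $\mathcal Jp'$ and source
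$$\mathcal J(f,g)-\nu\mathcal J[\Delta,B^l(U)]\partial_l\tilde V .$$
It also solves \eqref{pot}, with $\mathcal J$ applied throughout.

Let $r=|x|$, $\varrho=1-(1+r)^{-2\eta}$, $\varphi=\varrho/r$ and $q^k=\varphi x_k$. The $q^k$ are weights. The functional $\int(q^k\tilde{\mathsf m}_k+\varphi\tilde w\cdot\tilde\psi)\,dx$ is $O(\norm V^2)$ by Hardy's inequality. By \eqref{mom} and \eqref{pot}, the inviscid quadratic part of its derivative is
$$\int\Big(\frac{\varrho'}2(|\tilde w|^2+|\partial_r\tilde\psi|^2)+\Big(\varphi-\frac{\varrho'}2\Big)(|\nabla\tilde\psi|^2-|\partial_r\tilde\psi|^2)-\frac{\varrho''}{2r}|\tilde\psi|^2\Big)dx .$$
Since $\varrho$ is concave, $\varphi\geq\varrho'$. So the time integral $\mathcal B$ of this expression controls $\norm{\tilde V}_{LE}^2+\norm{\nabla(\varphi\tilde\psi)}_2^2$. The other terms are bounded as follows.
\begin{enumerate}
\item The sources in \eqref{pot} contribute $O(\mathcal B^{1/2}\mathcal E^{1/2})$.
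\item The nonlinear part of $\mathsf t$ contributes $O(\eps_1\norm{u\tilde V}_2\norm{\tilde V}_{LE})$. The first line of \eqref{mom} contributes $O(\eps_1\mm^2)$ by Lemma \ref{tri}.
\item In the terms with $\mathcal J(f,g)$, we may replace $F$ by $I$ and remove every $\mathcal J$ at a cost $O(\eps_1\mm^2)$. This follows from \eqref{l2} and $\norm{\mathcal J(q^k\tilde V)-q^kV}_2\lesssim\norm V_{LE}+\norm{MV}_2$. Lemma \ref{tri} and the summation rule then apply.
\item We have $|[\Delta,B^l]\partial_l\tilde V|\lesssim\eps_1u(|\nabla\tilde V|+|\nabla^2\tilde V|)$. By \eqref{J}, the commutator contributes $O(\eps_1\mm^2)$.
\item Since $\partial_iF^i_p=0$, the pressure term equals
$$\iint\mathcal Jp'\,\big(\nabla q^k\cdot F\tilde K_k+q^k\tr(F\partial_k\tilde K)\big).$$
It is $O(\eps_1\mm^2)$ by \eqref{l2}, after $\mathcal J$ is commuted with $F$ as in (4).
\item The viscous term is at most $\nu\norm{\nabla\tilde w}_2\norm{\nabla(q^kF\tilde K_k)}_2$. This is $O(\mathcal E)$ by Hardy's inequality and \eqref{J}.
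\end{enumerate}
Thus $\mathcal B\lesssim\mathcal E$. By \eqref{J}, $\norm V_{LE}^2\lesssim\mathcal E$.

\medskip
\noindent\textit{The $X$ Norm.} Let $Z=\Pi P_\lambda V$. We have $Z_h(t)=\int_0^he^{sA}LZ(t+s)\,ds$, where $LZ$ now includes the jumps at $0$ and $T$. Therefore
$$h^{-1}\norm{Z_h}_2^2=\int_0^T\langle LZ,Z^*\rangle\,dt+O(\norm Z_E^2),$$
where
$$Z^*(t)=\frac1h\int_{-h}^h\operatorname{sgn}(s)\,e^{sA}Z(t+s)\,ds .$$
We claim that $\norm{Z^*}_{Y'}\lesssim\jb h^\eta\mm$. Only the $LE$ norm needs an argument. For $h\leq1$ it follows from the energy inequality with the weight $\jb x^{-\sigma}$.

For $h\geq1$ write $Z=\Pi(1_{|x|>2h}Z)+\Pi(1_{|x|\leq2h}Z)$. In the first part, move $\Pi$ outside the integral. What remains is supported in $|x|\geq h$, and it is bounded by the energy inequality with the weight $(h+|x|)^{-\sigma}$. By Cauchy--Schwarz in $s$ and \eqref{freele}, the second part contributes at most
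$$Ch^{-1/2}\norm{1_{|x|\leq2h}Z}_2\lesssim h^\eta\norm Z_{LE}.$$
This proves the claim.

Now insert \eqref{proj}. The viscous term is $O(\lambda\nu^{1/2}\norm{\nabla w}_2\norm{MV}_2)$. The quadratic terms are $O(\lambda\jb h^\eta\eps_1\mm^2)$, by the strongly null case of Lemma \ref{tri} and the summation rule. The terms $\mathcal F^l$ obey the same bound. Hence $\lambda^{-1}\norm Z_X^2\lesssim\mathcal E$.

\medskip
\noindent\textit{Closing the Bootstrap.} We have shown that $\mm^2\lesssim\norm{\mathbf V(0)}^2+\eps_1\mm^2$. For small $\eps_1$ this gives $\mm\leq C_0\norm{\mathbf V(0)}$.

On an interval of length one, the local theory bounds $\norm{\mathbf V}_Y$ by the $L^2$ norm of $\mathbf V$ at the left endpoint. For the $X$ norm, use \eqref{lincons} and $h^{-1}\norm{Z_h}_2^2\lesssim\norm Z_E^2+\norm Z_2\norm{LZ}_2$. So the bound with $C_0$ on $[0,T]$ implies the bound with some fixed $C_1$ on $[0,T+1]$. By \eqref{hyp}, this is \eqref{boot} with $\eps_1=C\eps$, and the constant improves to $C_0$ again.

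By induction the solution exists for all finite $t\leq\Lambda^{15}=\nu^{-5}$. Summing \eqref{en} over $\alpha$ gives \eqref{concl} for these $t$. This proves the theorem for $\nu=0$.

\medskip
\noindent\textit{Large Times and Large Viscosity.} Now let $\nu>0$ be arbitrary. Consider an interval $[t_0,t]$ on which $\norm U_{H^N}\lesssim\eps$, and put
$$\mathsf y=\norm{\nabla U}_{H^{N-1}},\qquad\mathcal Y=\sup\norm U_{H^N}^2+\nu\int\norm{\nabla v}_{H^N}^2 .$$
For $V=\partial^\alpha U$ with $|\alpha|\leq N-1$, equation \eqref{lincons} gives
\begin{equation}\label{kaw}
\frac d{dt}\langle w,\nabla\cdot K\rangle+\tfrac12\norm{\nabla K}^2\leq\norm{\nabla w}^2+\nu^2\norm{\Delta w}^2+C\eps\norm{\nabla^{|\alpha|+1}U}^2 .
\end{equation}
Hence $\int\mathsf y^2\lesssim(\nu+\nu^{-1})\mathcal Y$.

At order zero, $\int(\Psi(G)+\frac12|v|^2)$ decreases at the rate $\nu\norm{\nabla v}^2$. For $1\leq|\alpha|\leq N$, every term in the first line of \eqref{enid} contains a derivative of $v$, and its space integral is $O(\norm{\nabla v}_{H^{N-1}}\mathsf y^2)$. The total error in the energy identity is thus $O((1+\nu^{-1})\mathcal Y\sup\mathsf y)$. It follows that \eqref{concl} propagates from $t_0$ as long as $\mathsf y\lesssim\eps\min(1,\nu)$. For $\nu\geq1$, take $t_0=0$ and the proof is complete.

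For $0<\nu<1$, the bound on $\int\mathsf y^2$ over $[0,\nu^{-5}]$ provides a time $t_0\leq\nu^{-5}$ with $\mathsf y(t_0)\lesssim\eps\nu^2$. Add the identities \eqref{enid} for $1\leq|\alpha|\leq N$ to $c\nu$ times \eqref{kaw} for $1\leq|\alpha|\leq N-1$. We obtain a quantity $\mathcal I\sim\mathsf y^2$ with
\begin{align*}
\frac{d\mathcal I}{dt}+c'\nu\norm{\nabla^2U}^2_{H^{N-2}}&\lesssim\norm{\nabla U}_{L^\infty}\norm{\nabla^2U}_{H^{N-2}}^2+\norm{\nabla U}_{L^3}^3\\
&\lesssim(\eps\mathsf y)^{1/2}\norm{\nabla^2U}^2_{H^{N-2}} .
\end{align*}
Here we used $\norm{\nabla U}_{L^3}^3\lesssim\norm U^{1/2}\norm{\nabla U}^{1/2}\norm{\nabla^2U}^2$. While $\mathsf y\lesssim\eps\nu^2$ the right side is absorbed, so $\mathcal I$ does not increase after $t_0$. Hence $\mathsf y\lesssim\eps\nu^2$ persists, and \eqref{concl} holds for all time.
\end{proof}

\section{Optimality of the Exponents}

When $\gamma\neq0$, a strain makes the two polarizations of a shear wave travel at different speeds. We build a circularly polarized beam of amplitude $\delta$ which traps the slower polarization of a weak wave of frequency $1/\delta$. The trapped wave drifts backward through the beam, and its frequency rises as it does so.

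\begin{proof}[Proof of Theorem \ref{sharp}]
Let $T=\tau_0/\delta$, with $\tau_0$ large, and let $0\leq t\leq T$ and $\nu\leq\delta^3$. Constants may depend on $\tau_0$ unless we say otherwise. We write $O(\delta^{c-})$ for a quantity that is $O(\delta^{c'})$ for every $c'<c$. Put $x'=(x_1,x_2)$, $z=x_1+ix_2$ and $s=x_3-t$.

\medskip
\noindent\textit{The Background.} Let $\chi\in C_0^\infty(\R)$ equal $1$ on $[-3\tau_0,3\tau_0]$. Let $\mathsf f$ be the entire function obtained from $e^{i\vartheta/2}\chi(\delta\vartheta)$ by cutting off its Fourier transform smoothly to $[\frac14,\frac34]$. For $\operatorname{Im}\vartheta\geq0$, all its derivatives are $O(e^{-\operatorname{Im}\vartheta/8}\jb{\delta\re\vartheta}^{-10})$. Define
$$\Xi=\frac{\bar z}{(s-i)^2}\,\mathsf f\Big(t+x_3+\frac{|z|^2}{s-i}\Big),$$
$$\phi^1+i\phi^2=\partial_3\Xi,\qquad\phi^3=-\re(\partial_1-i\partial_2)\Xi .$$
Then $\Box\Xi=0$, as one checks when $\mathsf f$ is an exponential, and $\nabla\cdot\phi=0$. So $U^{(1)}=(\nabla\phi,-\partial_t\phi)$ is a free wave. With $\mathsf d=|x-te_3|$, all derivatives of $\phi$ are $O(\jb{\mathsf d}^{-1}\jb{\delta\mathsf d}^{-10})$.

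For bounded $(s,x')$, the wave $U^{(1)}$ agrees up to $O(\delta^\infty)$ with the wave $U^*$ obtained from $\mathsf f=e^{i\vartheta/2}$. At fixed $(s,x')$, $U^*$ is $2\pi$-periodic in $t$ with mean zero. The quarter turn about the $x_3$ axis changes the sign of $U^{(1)}$ and of $U^*$.

Let $\bar X_0$ be the time $\delta$ flow of $\phi(0)$, and let $\bar v_0=-\delta\partial_t\phi(0)$. The data $\bar U_0=(\nabla\bar X_0-I,\bar v_0)$ satisfy \eqref{con}. In every $H^n$,
$$\bar U_0=\delta U^{(1)}(0)+\delta^2U^{(2)}(0)+O(\delta^3),\qquad U^{(2)}(0)=(\tfrac12\nabla(\phi\cdot\nabla\phi),0).$$
Define $U^{(2)}(t)$ by $LU^{(2)}=(\nabla n_0,\nabla\cdot n_1)$, keeping only the quadratic parts of $n_0$ and $n_1$, evaluated at $U^{(1)}$. The function $\tr G^{(2)}-\frac12\tr(G^{(1)})^2$ has time derivative $-\nabla\cdot v^{(2)}$, and it solves the wave equation with zero data. So $\nabla\cdot v^{(2)}=0$. The quarter turn leaves $U^{(2)}$ invariant.

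The sources and their derivatives are $O(\jb{\mathsf d}^{-2+\epsilon})$ for every $\epsilon>0$. Hence $\norm{U^{(2)}}_{H^n}\lesssim\delta^{-1}$. On pairs with curl free matrix part, $(\partial_t-A)L=\Box$, so Kirchhoff's formula applies. The data contribute $O(1)$ to it. In the Duhamel term, the substitution $\upsilon=|y|-y_3$ gives $dy/|y|=dy'd\upsilon/\upsilon$ and $|y'|^2\leq2T\upsilon$. That term is therefore bounded by
$$\int_{|y|\leq T}\jb{x-te_3-y+|y|e_3}^{-2+\epsilon}\frac{dy}{|y|}\lesssim\int_0^{2T}\min(T\upsilon,T^\epsilon)\frac{d\upsilon}\upsilon\lesssim T^\epsilon\log T .$$
Thus $U^{(2)}$ and all its derivatives are $O(\delta^{0-})$.

Splitting space at $\mathsf d=\delta^{-2/3}$, we see that products of $U^{(1)}$ and $U^{(2)}$ are $O(\delta^{-1/3-})$ in $H^n$. So $\delta U^{(1)}+\delta^2U^{(2)}$ solves \eqref{ql} up to $O(\delta^{8/3-})$ in $H^n$, and it is $O(\delta)$ in $W^{n,\infty}$. By the energy method and $\delta T=\tau_0$, the solution $\bar U$ with data $\bar U_0$ exists on $[0,T]$, and
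$$\bar U=\delta U^{(1)}+\delta^2U^{(2)}+\mathcal R,\qquad\norm{\mathcal R}_{H^n}=O(\delta^{5/3-}),\qquad\norm{\bar U}_{H^n}\lesssim\delta^{1/2}.$$
By \eqref{cons}, $L\mathcal R=O(\delta^{8/3-})$ in $H^n$. Duhamel's formula, \eqref{str} and Cauchy--Schwarz in time then give
\begin{equation}\label{rem}
\int_0^T\norm{\mathcal R}_{W^{1,\infty}}dt=O(\delta^{7/6-}).
\end{equation}

\medskip
\noindent\textit{Reduction to Two Components.} The inviscid linearization at $\bar U$ is
$$\mathcal M(V,p')=\big(LV+B^l(\bar U)\partial_lV+(DB^l(\bar U)V)\partial_l\bar U+(0,\nabla p'),\ \nabla\cdot w\big).$$
In the coordinates $(t,s,x')$, its constant coefficient part is $\mathsf A^0\partial_t+\mathsf A\partial_s+\mathsf A^1\partial_1+\mathsf A^2\partial_2$. Here $\mathsf A=\mathsf A^3-\mathsf A^0$, and
$$\mathsf A^0(K,w,p')=(K,w,0),\qquad\mathsf A^j(K,w,p')=(w\otimes e_j,\ Ke_j+p'e_j,\ w^j).$$
The symmetric matrix $\mathsf A$ has kernel $\Sh_{e_3}\times\{0\}$, which we identify with $\mathbf C^2$ through the polarization $\zeta$. Let $\pi$ project onto this kernel, and let $\mathsf A^{-1}$ be the inverse on its complement, extended by zero. Direct computation gives, for $j,k\in\{1,2\}$,
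$$\pi\mathsf A^j\pi=0,\qquad\pi\mathsf A^j\mathsf A^{-1}\mathsf A^k\pi\,\xi_j\xi_k=-\tfrac12|\xi'|^2,$$
$$\pi B^3_1(U)\pi=\gamma\mathsf E'+(v^3+\tfrac\beta4\mathsf E_{33})I,$$
where $\mathsf E'$ is the upper left $2\times2$ block of $\mathsf E$.

For $U=U^{(2)}$ on the axis $x'=0$, the last matrix is real, symmetric, and commutes with the quarter turn. So it is a real scalar $\varsigma(t,s)$. For $U=U^*$, in the coordinates $(\zeta^1\pm i\zeta^2)/\sqrt2$, it is
$$\mathsf h=h_0I+\begin{pmatrix}0&e^{it}\Phi\\e^{-it}\bar\Phi&0\end{pmatrix},\qquad e^{it}\Phi(s,x')=\gamma\,\partial_{\bar z}\partial_3\Xi .$$
The scalar $h_0$ has mean zero in $t$ and vanishes on the axis. The function $e^{-is/2}\Phi$ is radial in $x'$ and is annihilated by $2i\partial_s+\Delta_{x'}$. On the axis it equals $\frac{i\gamma}2(s+3i)(s-i)^{-3}$. Hence
$$\Phi=\mathsf a(s)e^{i\alpha(s)}\big(1+\mathsf q(s)|x'|^2+O(|x'|^4)\big),$$
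where
$$\mathsf a=\frac{|\gamma|(s^2+9)^{1/2}}{2(s^2+1)^{3/2}},\qquad\re\mathsf q=-\frac32\Big(\frac1{s^2+1}+\frac1{s^2+9}\Big)<0 .$$

Let $k=1/\mathsf a$ and $\tilde k=k+\delta^{1/2}k_1$, with $k_1(s)$ real and chosen below. Put
$$\Theta=\delta^{-1}\int_0^s\tilde k-\lambda_0t,\qquad\lambda_0=\frac{1-\sqrt5}2,\qquad x'=\delta^{1/4}y .$$
Drop $\mathcal R$ from the coefficients for the moment, and write $e^{-i\Theta}\mathcal Me^{i\Theta}=i\delta^{-1}\tilde k\mathsf A+\mathcal M'$. On profiles in $(t,s,y)$, the operator $\mathcal M'$ has size $\delta^{-1/4}$. Given a profile $\mathsf z=\pi\mathsf z$, put
$$\mathsf V_n=\Big(-\frac\delta{i\tilde k}\mathsf A^{-1}\mathcal M'\Big)^n\mathsf z,\qquad\mathsf V=\mathsf V_0+\mathsf V_1+\mathsf V_2 .$$
Then
$$(i\delta^{-1}\tilde k\mathsf A+\mathcal M')\mathsf V=\mathcal D\mathsf z+\mathcal M'\mathsf V_2,\qquad\mathcal D\mathsf z=\pi\mathcal M'(\mathsf V_0+\mathsf V_1),$$
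and $\mathcal M'\mathsf V_2=O(\delta^{5/4-})$.

Expand $\mathcal D$ in powers of $\delta^{1/4}$. The odd powers are odd in $(y,\partial_y)$. They vanish, because the half turn about the axis is a symmetry of the coefficients. Thus
$$\mathcal D=\mathcal D_0+\delta^{1/2}\mathcal D_1+\delta(\mathsf h_0\partial_s+\mathcal D_2+ik\varsigma)+O(\delta^{5/4-}),$$
with
$$\mathcal D_0=\partial_t-i\lambda_0+ik\mathsf h_0,\qquad\mathcal D_1=i\Big(-\frac{\Delta_y}{2k}+k\mathsf h_2(y)+k_1\mathsf h_0\Big).$$
Here $\mathsf h_0$ and $\mathsf h_2$ are the Taylor terms of $\mathsf h$ at $x'=0$ of degrees zero and two. The operator $\mathcal D_2$ is a differential operator in $y$ alone, since $\pi\mathsf A=0$ and $\pi\mathsf A^0\mathsf A^{-1}=0$, and likewise for the transposes. Its coefficients are polynomial in $y$, smooth in $(t,s)$, periodic in $t$, and independent of $\delta$.

\medskip
\noindent\textit{The Trapped Wave.} Because $k\mathsf a=1$, conjugation by $\operatorname{diag}(e^{i(t+\alpha)},1)$ turns $\mathcal D_0$ into $\partial_t-i\lambda_0+i\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. On $2\pi$-periodic functions, $-i\mathcal D_0$ is therefore self-adjoint with spectrum $\mathbf Z\cup(\mathbf Z+\sqrt5)$. Its kernel is spanned by
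$$\mathsf r=(1+\lambda_0^2)^{-1/2}(\lambda_0e^{i(t+\alpha)},1).$$
With $c_0=2/\sqrt5$, the time average of $\langle\mathsf h\mathsf r,\mathsf r\rangle$ is $-c_0\re(e^{-i\alpha}\Phi)$. So the component of $\mathcal D_1(\mathsf g\,\mathsf r)$ along the kernel is $i\mathcal H\mathsf g$, where
$$\mathcal H=-\frac{\Delta_y}{2k}+c_0|\re\mathsf q|\,|y|^2-c_0\mathsf ak_1 .$$
This is a harmonic oscillator. Choose $k_1(s)$ so that its lowest eigenvalue is zero, and let $\mathsf g(s,y)$ be the normalized ground state.

We can now invert $\mathcal D_0$ off $\mathsf r$, and $\mathcal H$ off $\mathsf g$. This gives $\mathsf z_1,\mathsf z_2,\mathsf z_3$, a scalar $\mathsf g_1(s,y)$ and a function $\gamma_0(s)$ such that
\begin{gather*}
\mathcal D_0\mathsf z_1+\mathcal D_1(\mathsf g\mathsf r)=0,\qquad\mathcal D_0\mathsf z_3+\mathsf h_0\mathsf g\mathsf r=-c_0\mathsf a\,\mathsf g\mathsf r,\\
\mathcal D_0\mathsf z_2+\mathcal D_1(\mathsf g_1\mathsf r+\mathsf z_1)+(\mathsf h_0\partial_s+\mathcal D_2)(\mathsf g\mathsf r)=\gamma_0\,\mathsf g\mathsf r .
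\end{gather*}
These profiles are polynomials in $y$ times $\mathsf g$. They are smooth, periodic in $t$, and independent of $\delta$. Let $\mathsf c(t,s)$ solve
$$\delta^{-1}\partial_t\mathsf c-c_0\mathsf a\,\partial_s\mathsf c+(\gamma_0+ik\varsigma)\mathsf c=0,$$
with $\mathsf c(0)\in C_0^\infty(-2,-1)$ of norm one. Since $\varsigma$ is real, $|\mathsf c|\lesssim1$. All derivatives of $\mathsf c$ are $O(\delta^{0-})$, and those involving $t$ are $O(\delta^{1-})$. It follows that
$$\mathsf z=\mathsf c\big(\mathsf g\mathsf r+\delta^{1/2}(\mathsf z_1+\mathsf g_1\mathsf r)+\delta\mathsf z_2\big)+\delta\,\partial_s\mathsf c\,\mathsf z_3$$
satisfies $\mathcal D\mathsf z=O(\delta^{5/4-})$.

Let $(V^a,p^a)$ be $\delta^{-1/4}e^{i\Theta}\mathsf V$, cut off smoothly to $|x'|\leq1$. Then $\norm{V^a}_{H^n}\lesssim\delta^{-n}$, and in $L^2$
$$V^a=(\zeta\otimes e_3,\zeta)+o(1),\qquad\zeta=\delta^{-1/4}e^{i\Theta}\mathsf c\,\mathsf g\,\mathsf r .$$
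Restoring $\mathcal R$ costs $O(\delta^{1/6-})$ by \eqref{rem}. So
\begin{equation}\label{resid}
\int_0^T\norm{\mathcal M(V^a,p^a)}\,dt=o(1)\qquad(\delta\to0).
\end{equation}

The support of $\mathsf c$ moves according to $ds/dt=-\delta c_0\mathsf a(s)$. It stays in $s<0$ and tends to $-\infty$ as $\delta t\to\infty$. So the minimum $k_*$ of $k$ on the support at time $T$ tends to infinity with $\tau_0$.

We also need to know that $V^a$ does not lose energy. Apply \eqref{enid} to its real and imaginary parts. To leading order $(f,g)=-Q(V,\nabla\bar U)$. For $V\in\Sh_{e_3}$ the terms containing $\nabla\bar G$ cancel or vanish, and the cubic part of the first line reduces to
$$\gamma\big(\zeta\cdot(\partial_t\mathsf E)\zeta+|\zeta|^2\partial_t\mathsf E_{33}\big).$$
Here $\partial_t$ is taken at fixed $x$, so it is $\partial_t-\partial_s$ in the present coordinates. On the axis, $U^*$ has $\mathsf E_{33}=0$ and $\gamma\mathsf E'=\mathsf h_0$. Moreover
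$$\langle((\partial_t-\partial_s)\mathsf h_0)\mathsf r,\mathsf r\rangle=c_0\mathsf a'(s)>0\qquad(s<0).$$
With \eqref{resid} this gives $\norm{V^a(T)}\geq\norm{V^a(0)}-o(1)$. In view of the oscillation of $e^{i\Theta}$, the part of $\re V^a(T)$ at frequencies $|\xi|\geq k_*/(2\delta)$ has norm at least $1-o(1)$.

\medskip
\noindent\textit{The Nonlinear Solution.} With the same cutoff in $x'$, put
$$\psi_0=\re\operatorname{curl}\big(\delta^2k^{-2}e_3\wedge\zeta(0)\big),\qquad V_0=(\nabla\psi_0,\partial_3\psi_0).$$
Then $V_0=\re V^a(0)+o(1)$ in $L^2$. Also $\norm{V_0}_{H^n}\leq C_0\delta^{-n}$ for $n\leq N$, with $C_0$ independent of $\tau_0$.

Choose $A_0$ so that $\norm{\bar U}_{H^N}\leq A_0\delta^{1/2}$ on $[0,T]$, and let $\iota=A_0\delta^{N+1/2}$. Let $X_0$ be the composition of $\bar X_0$ with the time $\iota$ flow of $\psi_0$, and let $v_0=\bar v_0+\iota\partial_3\psi_0$. The data $U_0=(\nabla X_0-I,v_0)$ satisfy \eqref{con}, and $U_0=\bar U_0+\iota V_0+o(\iota\delta^{-n})$ in $H^n$. Hence
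$$\norm{U_0}_{H^N}\leq(C_0+2)A_0\delta^{1/2}.$$
The bounds on $\phi$ also give $\norm{\Om U_0}\lesssim\delta^{-1/2}$.

Since $N\geq4$, the energy method shows that $U$ exists on $[0,T]$, with $\norm{U-\bar U}_{H^3}\lesssim\delta^{3/2}$ and $\norm{U-\bar U}\lesssim\iota$. So $V=(U-\bar U)/\iota$ solves the viscous linearized system up to $O(\delta^{3/2})$ in $L^2$. Its pressure is bounded in $L^2$ by \eqref{cons}. Apply \eqref{enid} to $V-\re V^a$, using \eqref{resid} and $\norm{\nu\Delta V^a}\lesssim\nu\delta^{-2}$. We get
$$\norm{V(T)-\re V^a(T)}\leq o(1)+C'\nu\delta^{-3}.$$
If $\nu\leq\delta^3/(4C')$ and $\delta$ is small, it follows that $\norm{V(T)}_{H^N}\geq c(k_*/\delta)^N$, with $c$ depending only on $N$. Therefore
$$\frac{\norm{U(T)}_{H^N}}{\norm{U_0}_{H^N}}\geq\frac{c\,k_*^N-1}{C_0+2}.$$
This exceeds $\mathsf M$ when $\tau_0$ is large enough.
\end{proof}

\end{document}
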